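\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of the 3-sets Conjecture\\ for Union-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets $\cS$ is Frankl-Complete (FC) if, in every union-closed family containing $\cS$, some element of the union of $\cS$ lies in at least half the sets. Morris conjectured that for $n\geq 4$ the least number of 3-subsets of an $n$-set that always form an FC-family is $\floor{n/2}+1$. Pulaj proved this with exact integer programming and a classification of families of 3-sets on up to nine elements. We give a short, self-contained proof that needs no computer. Counting the edges of the hypercube that enter and leave a union-closed family yields a sufficient condition for being FC, with one inequality per element. Apart from five families of three sets each, a single choice of weights then suffices: the weight of an element is its number of neighbors.
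\end{abstract}

\section{Introduction}

Frankl's conjecture concerns finite families of finite sets that are \emph{union-closed} (UC), meaning that they contain the union of any two of their members. For a family $\cF$, write $U(\cF)$ for the union of its members and $\cF_i$ for the subfamily of members containing $i$. The conjecture asserts that a UC family $\cF$ with $U(\cF)\neq\emptyset$ has an element $i$ with $|\cF_i|\geq|\cF|/2$. Its history is surveyed by Bruhn and Schaudt~\cite{Bruhn}.

A few small members of $\cF$ may already force such an element. In the terminology of Vaughan~\cite{Vaughan1}, a family $\cS$ is \emph{Frankl-Complete} (FC) if every UC family $\cF\supseteq\cS$ satisfies $|\cF_i|\geq|\cF|/2$ for some $i\in U(\cS)$, and it is \emph{Non--FC} otherwise. We apply these terms directly to $\cS$, without first closing it under unions. A family with an FC subfamily is clearly FC. A single 1-set or 2-set is FC, while Sarvate and Renaud~\cite{SR} showed that a single 3-set is not. Poonen~\cite{Poonen} characterized FC-families by the existence of weights on $U(\cS)$ that satisfy a very large system of linear inequalities.

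Let $[n]:=\{1,\ldots,n\}$. Morris~\cite{Morris} defined $FC(k,n)$ as the least $m$ for which every family of $m$ distinct $k$-subsets of $[n]$ is FC. His \emph{3-sets conjecture} is the statement
\[
FC(3,n)=\floor{n/2}+1\qquad\text{for all } n\geq 4,
\]
and he proved the lower bound. The case $n=4$ is due to Poonen~\cite{Poonen}. Vaughan~\cite{Vaughan3} showed that $2n/3+1$ sets suffice, and outlined an induction towards the sharp bound. Computer searches settled $n=5,6$ (Morris~\cite{Morris}) and $n=7$ (Mari\'c, \v Zivkovi\'c and Vu\v ckovi\'c~\cite{Maric}).

Pulaj~\cite{Pulaj3} proved the conjecture by completing Vaughan's induction. That proof uses the small cases above, an enumeration of families of 3-sets on up to nine elements, and a cutting plane algorithm~\cite{PulajCut} that solves integer programs with up to $2^{10}$ variables. We know of no earlier proof that avoids machine computation.

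In this work we prove the conjecture from the definitions alone. Section~\ref{counting} shows that weights satisfying one explicit inequality per element certify that a family of 3-sets is FC. Section~\ref{threesets} supplies the weights. For completeness, the appendix proves Morris's lower bound.

Several ingredients are borrowed. Weighted averages of frequencies are Poonen's~\cite{Poonen}. Karpas~\cite{Karpas}, following the work of Balla, Bollob\'as and Eccles~\cite{BBE} on large UC families, counted boundary edges in the hypercube using the fact that a set outside a UC family covers at most one member of it. Lemma~\ref{budget} carries this observation one level further from the family. The reduction to families in which every element lies in at most two sets, and the deletion of sets whose elements occur nowhere else, come from Vaughan~\cite{Vaughan3} and Pulaj~\cite{Pulaj3}. The new steps are the criterion of Theorem~\ref{criterion} and the uniform choice of weights in Theorem~\ref{main}.

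\section{A Counting Approach to Poonen's Weights}\label{counting}

To show that a nonempty family $\cS$ is FC, it is enough to find positive weights $c_i$, $i\in U(\cS)$, such that
\begin{equation}\label{goal}
\sum_{i\in U(\cS)}c_i\bigl(2|\cF_i|-|\cF|\bigr)\geq 0
\end{equation}
for every UC family $\cF\supseteq\cS$. We write $c(B):=\sum_{b\in B}c_b$ and $X+i:=X\cup\{i\}$.

\begin{definition}
Let $\cS$ be a family of 3-sets with positive weights on $U(\cS)$. A \emph{star at $j$} is a pair $(a;B)$, where $a$ is an element and $B$ is a set of size $k\in\{1,2,3\}$, such that
\[
\{j,a,b\}\in\cS\quad\text{and}\quad c_b\geq c_a/2\qquad\text{for all } b\in B.
\]
Its \emph{support} is $B+a$, and its \emph{value} is
\[
\min\left\{c_a,\ \frac{k\,c_a+c(B)}{k+2}\right\}.
\]
\end{definition}

For example, if $\{j,a,b\}\in\cS$ and the weights $c_a,c_b$ are within a factor of two of each other, then $(a;\{b\})$ is a star at $j$ of value $(c_a+c_b)/3$.

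\begin{thrm}\label{criterion}
Let $\cS$ be a nonempty family of 3-sets with positive weights on $U(\cS)$. Suppose that for each $j\in U(\cS)$ there are stars at $j$ with pairwise disjoint supports whose values sum to at least $c_j$. Then $\cS$ is an FC-family.
\end{thrm}

For the rest of this section, fix a UC family $\cF\supseteq\cS$. All sets considered are subsets of $U(\cF)$, and we put $c_i:=0$ for $i\notin U(\cS)$. Define
\[
\cD_j:=\{A\in\cF\mid A+j\notin\cF\},\qquad
g(X):=\sum_{i\,:\,X+i\in\cF}c_i\quad\text{for } X\notin\cF.
\]
Pair each set $X$ that omits $i$ with $X+i$. This pair contributes $1$ to $2|\cF_i|-|\cF|$ if only $X+i$ is in $\cF$, it contributes $-1$ if only $X$ is in $\cF$, and it contributes $0$ otherwise. Hence
\begin{equation}\label{boundary}
\sum_i c_i\bigl(2|\cF_i|-|\cF|\bigr)=\sum_{X\notin\cF}g(X)-\sum_j c_j|\cD_j|.
\end{equation}

We regard $g$ as a budget, out of which each $\cD_j$ must be paid $c_j|\cD_j|$. A set $A\in\cD_j$ receives all of $g(A+j)$, and half the budget of certain sets $A+i+j$. Precisely, for $A\in\cD_j$ and $i\neq j$, let
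\[
\varphi_j(A,i):=
\begin{cases}
c_i & \text{if } A+i+j\in\cF,\\
\frac12\, g(A+i+j) & \text{if } A+i+j\notin\cF \text{ and } A+i\notin\cF,\\
0 & \text{otherwise, that is, if } A+i\in\cD_j.
\end{cases}
\]
The first lemma says that the budget is not exceeded.

\begin{lmm}\label{budget}
$\displaystyle\sum_j\sum_{A\in\cD_j}\sum_{i\neq j}\varphi_j(A,i)\leq\sum_{X\notin\cF}g(X)$.
\end{lmm}
\begin{proof}
For fixed $j$ and $A\in\cD_j$, the terms of the first kind sum to $g(X)$, where $X=A+j$. Each term of the second kind equals $g(X)/2$, where $X=A+i+j$ and $i,j\notin A$. In both cases $A$ is maximal among the members of $\cF$ contained in $X$. Since $\cF$ is UC, there is only one such maximal member, so $X$ determines $A$.

If $|X\setminus A|=1$, then $X$ also determines $j$, and $g(X)$ is counted at most once. If $|X\setminus A|=2$, then there are at most two choices of $(i,j)$, and $g(X)/2$ is counted at most twice.
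\end{proof}

The second lemma says that a star at $j$ pays its value, on average, to each member of $\cD_j$.

\begin{lmm}\label{star}
If $(a;B)$ is a star at $j$ of value $v$, then
\[
\sum_{A\in\cD_j}\ \sum_{i\in B+a}\varphi_j(A,i)\geq v\,|\cD_j|.
\]
\end{lmm}
\begin{proof}
Let $k:=|B|$ and $L:=\min\{c(B),2c_a\}$. Then $(k+2)v=kc_a+L$ and $kc_a/2\leq L\leq 2c_a$. The upper bound on $L$ gives $L/2\leq v\leq c_a$. The lower bound gives $3kc_a/2\leq(k+2)v\leq 3L$, and so $c_a/2\leq v\leq L$. Thus
\begin{equation}\label{slack}
0\leq L-v\leq L/2,\qquad 0\leq c_a-v\leq c_a/2.
\end{equation}

For all $A\in\cD_j$ and $b\in B$ we have $A\cup\{j,a,b\}\in\cF$. We apply this to three types of sets $A\in\cD_j$.
\begin{enumerate}
\item Suppose $a\in A$. Then $\varphi_j(A,b)=c_b$ for every $b\in B$, and these terms sum to at least $L$.
\item Suppose $a\notin A$ and $A\cap B\neq\emptyset$. Then $\varphi_j(A,a)=c_a$.
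\item Suppose $A$ is disjoint from $B+a$. If $A+a\notin\cD_j$, then
\[
\varphi_j(A,a)\geq\min\{c_a,\,c(B)/2\}=L/2,
\]
because either $A+a+j\in\cF$ or $g(A+a+j)\geq c(B)$. In the same way, if $b\in B$ and $A+b\notin\cD_j$, then
\[
\varphi_j(A,b)\geq\min\{c_b,\,c_a/2\}=c_a/2.
\]
\end{enumerate}
Let $p,q,r$ be the numbers of sets of types 1, 2, 3. Let $p'$ count the sets $A$ of type 3 with $A+a\notin\cD_j$. Let $q'$ count the pairs $(A,b)$ with $A$ of type 3, $b\in B$ and $A+b\notin\cD_j$. For $A$ of type 3 the maps $A\mapsto A+a$ and $(A,b)\mapsto A+b$ are injective, and those images that lie in $\cD_j$ have types 1 and 2 respectively. Therefore $p+p'\geq r$ and $q+q'\geq kr$. By~\eqref{slack}, the sum in the lemma is at least
\begin{align*}
Lp+c_aq+\tfrac{L}{2}\,p'+\tfrac{c_a}{2}\,q'
&\geq v(p+q)+(L-v)(p+p')+(c_a-v)(q+q')\\
&\geq v(p+q)+\bigl(L+kc_a-(k+1)v\bigr)r\\
&=v(p+q+r).\qedhere
\end{align*}
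\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Sum Lemma~\ref{star} over the given stars at $j$. Their supports are disjoint and $\varphi_j\geq0$, so
\[
\sum_{A\in\cD_j}\sum_{i\neq j}\varphi_j(A,i)\geq c_j|\cD_j|.
\]
This also holds for $j\notin U(\cS)$, where $c_j=0$. Summing over $j$ and using Lemma~\ref{budget}, we see that the right side of~\eqref{boundary} is nonnegative. This proves~\eqref{goal}.
\end{proof}

\section{3-sets in Union-Closed Families}\label{threesets}

We apply Theorem~\ref{criterion} twice. The first application is a new proof of a result of Vaughan~\cite{Vaughan3}. In explicit examples we abbreviate $\{1,2,3\}$ to $123$, and similarly for other sets.

\begin{thrm}[Vaughan 2004]\label{common}
Three distinct 3-sets that share an element form an FC-family.
\end{thrm}
\begin{proof}
Call the shared element $1$. Deleting it from the three sets leaves a graph with three edges. This graph is a matching, a path of two edges with a disjoint edge, a path of three edges, a claw, or a triangle. Table~\ref{five} verifies the hypothesis of Theorem~\ref{criterion} in these five cases, in this order.\footnote{The weights in the last two cases are those used by Morris~\cite{Morris} and Poonen~\cite{Poonen}, respectively.} Each element not listed is mapped to a listed one by a symmetry of the family that preserves the weights.
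\end{proof}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|l|l|}
\hline
\multicolumn{5}{|c|}{Nonisomorphic families of three 3-sets containing the element $1$}\\\hline\hline
Family & $(c_1,c_2,\ldots)$ & $j$ & Stars at $j$ & Total value\\\hline
$123,145,167$ & $(2,1,1,1,1,1,1)$ & 1 & $(2;3),\ (4;5),\ (6;7)$ & $\frac23+\frac23+\frac23$\\
 & & 2 & $(1;3)$ & $1$\\\hline
$123,124,156$ & $(10,8,6,6,5,5)$ & 1 & $(2;34),\ (5;6)$ & $7+\frac{10}{3}$\\
 & & 2 & $(1;34)$ & $8$\\
 & & 3 & $(1;2)$ & $6$\\
 & & 5 & $(1;6)$ & $5$\\\hline
$123,124,135$ & $(8,7,7,5,5)$ & 1 & $(2;4),\ (3;5)$ & $4+4$\\
 & & 2 & $(1;34)$ & $7$\\
 & & 4 & $(1;2)$ & $5$\\\hline
$123,124,125$ & $(3,3,2,2,2)$ & 1 & $(2;345)$ & $3$\\
 & & 3 & $(1;2)$ & $2$\\\hline
$123,124,134$ & $(1,1,1,1)$ & 1 & $(2;34)$ & $1$\\
 & & 2 & $(1;34)$ & $1$\\\hline
\end{tabular}
\caption{Proof of Theorem~\ref{common}. In every line the total value is at least $c_j$.}
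\label{five}
\end{table}

The second application handles all remaining families at once.

\begin{thrm}\label{main}
Every family $\cS$ of 3-sets with $|\cS|>|U(\cS)|/2$ is an FC-family.
\end{thrm}
\begin{proof}
Passing to a subfamily, we may assume that $\cS$ is minimal subject to $|\cS|>|U(\cS)|/2$. In particular $\cS$ is nonempty, and
\begin{equation}\label{minimal}
\text{deleting $t\geq1$ sets from $\cS$ removes fewer than $2t$ elements from $U(\cS)$.}
\end{equation}
By Theorem~\ref{common} we may also assume that each element lies in at most two sets of $\cS$.

Call two distinct elements \emph{neighbors} if some set of $\cS$ contains both, and let $c_j$ be the number of neighbors of $j$. Thus $c_j=2$ if $j$ lies in just one set, $c_j=3$ if it lies in two sets that share a second element, and $c_j=4$ if it lies in two sets that meet only in $j$.

Suppose $c_j=3$, and let $\{j,a,b\}$ and $\{j,a,b'\}$ be the sets containing $j$. Then $c_a=3$. No further set contains $j$ or $a$, so neither $b$ nor $b'$ has weight $3$. Hence every set of $\cS$ has either no element or two elements of weight $3$. By~\eqref{minimal} with $t=1$, it has at most one element of weight $2$. Its weights are therefore, in some order,
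\[
(3,3,2),\qquad(3,3,4),\qquad(4,4,2)\qquad\text{or}\qquad(4,4,4).
\]
We now check the hypothesis of Theorem~\ref{criterion} at each $j\in U(\cS)$.
\begin{itemize}
\item Suppose $c_j\in\{2,4\}$. Then $j$ lies in $c_j/2$ sets. In each of them the other two weights are $(3,3)$, $(4,2)$ or $(4,4)$, so each gives a star at $j$ of value at least $2$. If there are two such stars, their supports are disjoint.
\item Suppose $c_j=3$, with $a,b,b'$ as above. Then $c_b,c_{b'}\in\{2,4\}$. They are not both $2$, by~\eqref{minimal} applied to the two sets containing $j$. So $c_b+c_{b'}\geq6=2c_a$, and $(a;\{b,b'\})$ is a star at $j$ of value $3$.\qedhere
\end{itemize}
\end{proof}

The matching lower bound is due to Morris~\cite{Morris}. We prove it in the appendix in the following form.

\begin{thrm}[Morris 2006]\label{lower}
For each $n\geq4$ there is a Non--FC family $\cS$ of $\floor{n/2}$ distinct 3-sets with $U(\cS)=[n]$.
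\end{thrm}

\begin{cor}[Pulaj 2019]
For every $n\geq4$ we have $FC(3,n)=\floor{n/2}+1$.
\end{cor}
\begin{proof}
A family $\cS$ of at least $\floor{n/2}+1$ distinct 3-subsets of $[n]$ satisfies $|\cS|>n/2\geq|U(\cS)|/2$, so it is FC by Theorem~\ref{main}. By Theorem~\ref{lower}, no smaller number of sets suffices.
\end{proof}

\appendix
\section{Appendix}

We prove Theorem~\ref{lower}. The method here is not new. We apply the construction behind Poonen's Theorem~\cite{Poonen} to the test families used in~\cite{Morris,Pulaj3}.

Write $n=4s+m$ with $s\geq0$ and $3\leq m\leq6$. Let $\cS$ consist of the family on $m$ elements in Table~\ref{blocks} and $s$ copies of $\{123,124\}$, placed on disjoint parts of $[n]$. Then $U(\cS)=[n]$ and $|\cS|=\floor{n/2}$. Let $\cA$ be the family of all unions of members of $\cS$, including $\emptyset$. For any family $\cG$, put $\delta_i(\cG):=2|\cG_i|-|\cG|$.

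For $j\in[n]$, let $\cB^j$ consist of the subsets of $[n]$ that either omit $j$ or contain a member of $\cS_j$. This family is UC and contains $\cA$. Let $\cC^j:=2^{[n]}\setminus\cB^j$. For $i\in[n]$ we have $\delta_i(2^{[n]})=0$, and so
\[
\delta_i(\cB^j)=-\delta_i(\cC^j)=|\cC^j|\,\beta_{ji},
\qquad\text{where }\ \beta_{ji}:=1-2|\cC^j_i|/|\cC^j|.
\]
Clearly $\beta_{jj}=-1$, and $\beta_{ji}=0$ if $i\neq j$ is not a neighbor of $j$. For the neighbors of $j$ there are two cases.
\begin{itemize}
\item Suppose $\cS_j=\{\{j,a,b\},\{j,a,b'\}\}$. The members of $\cC^j$ meet $\{a,b,b'\}$ in $\emptyset$, $\{a\}$, $\{b\}$, $\{b'\}$ or $\{b,b'\}$, each equally often. Hence $\beta_{ja}=3/5$ and $\beta_{jb}=\beta_{jb'}=1/5$.
\item Otherwise, for each $\{j,a,b\}\in\cS$, the members of $\cC^j$ meet $\{a,b\}$ in $\emptyset$, $\{a\}$ or $\{b\}$, each equally often. Hence $\beta_{ja}=\beta_{jb}=1/3$.
\end{itemize}
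Assign to the elements of each part of $[n]$ the numbers $y_j$ in Table~\ref{blocks}. The last column shows that $\sum_jy_j\beta_{ji}<0$ for every $i\in[n]$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Family & $(y_1,y_2,\ldots)$ & $\sum_{j\neq i}y_j\beta_{ji}$ for $i=1,2,\ldots$\\\hline\hline
$123$ & $(1,1,1)$ & $(\frac23,\frac23,\frac23)$\\\hline
$123,124$ & $(2,2,1,1)$ & $(\frac{28}{15},\frac{28}{15},\frac45,\frac45)$\\\hline
$123,145$ & $(3,2,2,2,2)$ & $(\frac83,\frac53,\frac53,\frac53,\frac53)$\\\hline
$123,124,356$ & $(20,20,14,9,8,8)$ & $(\frac{59}{3},\frac{59}{3},\frac{40}{3},8,\frac{22}{3},\frac{22}{3})$\\\hline
\end{tabular}
\caption{Proof of Theorem~\ref{lower}. The $i$th sum is always less than $y_i$.}
\label{blocks}
\end{table}

Let $M$ be a positive common multiple of the numbers $|\cC^j|$. Take disjoint sets $Z_1,\ldots,Z_n$ of new elements with $|Z_j|=My_j/|\cC^j|$, and let $Z$ be their union. Define
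\[
\cF:=\cA\ \cup\ \{X\cup Z\mid X\subseteq[n]\}\ \cup\ \bigcup_{j\in[n]}\ \bigcup_{z\in Z_j}\{X\cup(Z\setminus\{z\})\mid X\in\cB^j\}.
\]
The pieces of this union are disjoint. Each is UC and is closed under taking unions with members of $\cA$. The union of two sets from different pieces other than $\cA$ contains $Z$, so it belongs to $\cF$. Thus $\cF$ is a UC family containing $\cS$. For every $i\in[n]$,
\[
\delta_i(\cF)=\delta_i(\cA)+\sum_j|Z_j|\,\delta_i(\cB^j)=\delta_i(\cA)+M\sum_jy_j\beta_{ji},
\]
which is negative once $M$ is large. Hence $\cS$ is Non--FC.\qed

\end{document}
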